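\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Convex capillary surfaces in polyhedral regions:\\[2pt] a short proof and a counterexample}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\ \ A theorem of Alarc\'on and Souam classifies convex capillary surfaces in polyhedral regions, with contact angles in $(\frac\pi2,\pi)$, by positive weights subject to a balancing condition. We show that its existence part is false as stated, and we give a short proof of a corrected theorem. The uniqueness and converse parts hold in full. Existence holds exactly when the solution of a Minkowski problem satisfies a condition on its faces. For every admissible choice of wall directions and angles, this condition is met by all balanced weights close to those of the round sphere.

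\smallskip
\noindent{\bf Keywords}\ \ Capillary surfaces, constant mean curvature, Minkowski problem.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\ \ 53A10, 52A15, 35J96, 76B45.}
\end{quote}

\section{Introduction}\label{sec:intro}

The free surface of a weightless liquid at rest in a container $\Bcal\subset\R^3$ is a \emph{capillary surface}. This is a compact surface $\Sigma\subset\Bcal$ of constant mean curvature $H$, of class $\Ccal^1$ up to its boundary $\partial\Sigma\subset\partial\Bcal$, which makes a constant angle with each wall. The angle is measured inside the liquid; see \cite{Finn}.

In polyhedral containers the obvious examples are pieces of spheres and, between parallel walls, pieces of Delaunay surfaces. In a wedge, an embedded capillary annulus that avoids the edge must be spherical (Park \cite{Park}, after McCuan \cite{Mc}). Alarc\'on and Souam used the Minkowski problem to produce many other examples with all contact angles equal to $\pi$ \cite{AS1}. They then stated a classification for angles in $(\frac\pi2,\pi)$ \cite{AS2}, which is the subject of this paper.

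Fix $H>0$, points $p_1,\dots,p_m\in\Sp$, and angles $\theta_1,\dots,\theta_m\in(\frac\pi2,\pi)$. Let $B_j\subset\Sp$ be the open disk with center $p_j$ and radius $\pi-\theta_j$. We assume throughout that the closures $\overline B_j$ are pairwise disjoint, and we put
\[
\Omega=\Sp\setminus(\overline B_1\cup\dots\cup\overline B_m).
\]
Let $\Bcal=\bigcap_j\{x:\langle x,p_j\rangle\le d_j\}$ be a region with $m$ faces, the face $F_j$ having outer normal $p_j$ and lying in the plane $\Pi_j$. For an embedded capillary surface $\Sigma$ in $\Bcal$ with mean curvature $H$, the properties considered in \cite{AS2} are these.
\begin{enumerate}[\rm (i)]
\item As a surface with boundary, $\Sigma$ is of class $\Ccal^{1,1}$.
\item Each $\gamma_j=\Sigma\cap F_j$ is a Jordan curve in the relative interior of $F_j$, bounding an open convex disk $D_j\subset F_j$.
\item The contact angle along $\gamma_j$ is $\theta_j$.
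\item The Gauss curvature is positive on $\Sigma^\circ=\Sigma\setminus\partial\Sigma$, and $\Sigma\cup D_1\cup\dots\cup D_m$ bounds a convex body.
\item $a_j=\Area(D_j)-\frac{\sin\theta_j}{2H}\Length(\gamma_j)+\pi\big(\frac{\sin\theta_j}{2H}\big)^2$ for every $j$.
\end{enumerate}
We call $(\Bcal,\Sigma)$ a \emph{drop} if (ii)--(iv) hold, and we call the numbers $a_j$ given by (v) its \emph{weights}. Numbers $a_1,\dots,a_m$ are \emph{balanced} if
\begin{equation}\label{eq:bal}
\sum_{j=1}^m\Big(a_j-\frac{\pi\sin^2\theta_j}{4H^2}\Big)p_j=0 .
\end{equation}

Theorem 1.1 of \cite{AS2} makes three assertions. \emph{Existence:} any positive balanced numbers are the weights of a drop satisfying (i). \emph{Uniqueness:} this drop is unique up to translations. \emph{Converse:} the weights of a drop not contained in an unduloid are positive and balanced.

That theorem cannot be proved in full, because \textbf{the existence assertion is false} (Theorem \ref{th:no} below). We prove the other two assertions in full, and replace the first by a necessary and sufficient condition. Write $\Ball$ for the closed unit ball, $\sigma$ for the area measure of $\Sp$, and $L(n)$ for the set of points where a compact convex set $L$ has outer normal $n$.

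\begin{theorem}\label{th:main}
{\rm(a)} The weights of a drop are nonnegative and balanced, and they determine the drop up to translations. They are all positive unless $\Sigma$ is contained in an unduloid.

{\rm(b)} Let $a_1,\dots,a_m\ge0$ be balanced, and let $L$ be the convex body, unique up to translations, whose surface area measure is
\begin{equation}\label{eq:mu}
\mu=\frac1{4H^2}\,\sigma|_\Omega+\sum_{j=1}^m a_j\delta_{p_j}.
\end{equation}
A drop with these weights exists if and only if
\begin{equation}\tag{$*$}\label{star}
L(n)\subset L(p_j)\qquad\text{for all $j$ and all $n\in\overline B_j$.}
\end{equation}
In that case, up to a translation, $\Sigma=\Bcal\cap\partial\big(L+\frac1{2H}\Ball\big)$, and {\rm(i)} holds.
\end{theorem}

Pieces of the sphere of radius $1/H$ have weights $\pi\sin^2\theta_j/4H^2$. Near these values the existence assertion is correct.

\begin{theorem}\label{th:local}
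There is $\varepsilon>0$, depending only on the disks $B_j$, such that any balanced numbers with $|4H^2a_j-\pi\sin^2\theta_j|<\varepsilon$ for all $j$ are the weights of a drop satisfying {\rm(i)}.
\end{theorem}

So families of drops with the dimension announced in \cite{AS2}, namely $m-\dim\operatorname{span}\{p_j\}$, do exist for all $p_j$ and $\theta_j$. However, they need not realize all positive balanced weights.

\begin{theorem}\label{th:no}
Suppose $m\ge3$ and $p_2=-p_1$. There is a constant $\Lambda$, depending only on the disks $B_j$, such that the weights of every drop satisfy
\[
2H\sqrt{a_1}\le\Lambda\Big(2\pi+4H^2\sum_{j\ge3}a_j\Big).
\]
\end{theorem}

Adding the same large number to $a_1$ and $a_2$ preserves \eqref{eq:bal} and violates this inequality. For instance, we shall see that no drop has the positive balanced data
\begin{equation}\label{eq:example}
\begin{gathered}
H=\tfrac12,\qquad p_1=-p_2=(0,0,1),\qquad p_3=(1,0,0),\\
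\theta_1=\theta_2=\theta_3=\tfrac{5\pi}6,\qquad a_1=a_2=10^7,\qquad a_3=\tfrac\pi4 .
\end{gathered}
\end{equation}

The measure \eqref{eq:mu} and the passage to a parallel surface come from \cite{AS1,AS2}. There $L$ is obtained as a limit of smooth bodies, by means of diameter estimates and compactness theorems for surfaces of constant mean curvature. We take $L$ directly from Minkowski's theorem. The convex hull of a drop turns out to be the Minkowski sum of $L$ and a truncated ball, so (i) and (v) reduce to standard properties of parallel bodies. No result of \cite{AS1,AS2} is used.

Sec.~\ref{sec:ex} contains the existence proofs, Sec.~\ref{sec:un} completes Theorem \ref{th:main}, and Sec.~\ref{sec:no} proves Theorem \ref{th:no}. In Sec.~\ref{sec:com} we locate the gap in \cite{AS2}.

\section{Preliminaries}\label{sec:pre}

A dilation by $2H$ multiplies the weights by $4H^2$, so from now on $H=\frac12$. Put
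\[
r_j=\sin\theta_j>0,\qquad c_j=-\cos\theta_j>0,\qquad C_j=\Ball\cap\{\langle x,p_j\rangle=c_j\}.
\]
Thus $\overline B_j=\{n\in\Sp:\langle n,p_j\rangle\ge c_j\}$, and $C_j$ is the flat disk of radius $r_j$ spanning $\partial B_j$. The set $\Omega$ is connected. Since $\int_{B_j}n\,d\sigma=\pi r_j^2p_j$, condition \eqref{eq:bal} says that $\int n\,d\mu=0$.

Our reference for convexity is \cite{Sc}. The support function of a compact convex set $L$ is $h_L(\xi)=\max_{x\in L}\langle x,\xi\rangle$. Every convex, positively $1$-homogeneous function on $\R^3$ is a support function. The face $L(n)$ is the subdifferential of $h_L$ at $n$, so it depends only on $h_L$ near $n$. Support functions and faces add under Minkowski addition. The surface area measure of a convex body $L$ is $\mu_L(E)=\Area\big(\bigcup_{n\in E}L(n)\big)$.

We identify functions on $\Sp$ with their $1$-homogeneous extensions. For $h$ of class $\Ccal^2$, the Euclidean gradient and the tangential part of the Euclidean Hessian are
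\[
X_h=\nabla h+hn,\qquad A_h=dX_h=\nabla^2h+hI,
\]
where $\nabla$ is taken on $\Sp$. Where $A_h>0$, the map $X_h$ is an immersion with unit normal $n$, and the eigenvalues of $A_h$ are its principal radii. Where $h_L$ is $\Ccal^2$, we have $\mu_L=\det A_{h_L}\,\sigma$. Hence, if $L$ satisfies \eqref{star} and $h_L\in\Ccal^2(\Omega)$, then
\begin{equation}\label{eq:muL}
\mu_L=\det A_{h_L}\,\sigma|_\Omega+\sum_j\Area(L(p_j))\,\delta_{p_j}.
\end{equation}
Since $\frac1{R_1+1}+\frac1{R_2+1}=1$ is equivalent to $R_1R_2=1$, we have Bonnet's observation:
\begin{equation}\label{eq:bonnet}
A_h>0,\ \det A_h=1\quad\Longleftrightarrow\quad A_{h+1}>0,\ \tr A_{h+1}^{-1}=1 .
\end{equation}
The right-hand side says that $X_{h+1}$ is positively curved and has mean curvature $\frac12$.

In the plane, a $2\pi$-periodic $\Ccal^2$ function $g$ with $g+g''>0$ is the support function of a convex disk. Its radius of curvature is $g+g''$ and its area is $\frac12\int(g^2-g'^2)$. If $O$ is a compact convex set of perimeter $\ell$ in a plane orthogonal to $p_j$, Steiner's formulas give $D=O+C_j$ the area $\Area(O)+r_j\ell+\pi r_j^2$ and the perimeter $\ell+2\pi r_j$. Therefore
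\begin{equation}\label{eq:steiner}
\Area(D)-r_j\Length(\partial D)+\pi r_j^2=\Area(O).
\end{equation}

We use the following classical theorems.

\begin{theorem}[Minkowski, Alexandrov, Fenchel--Jessen; {\cite[\S\S8.1, 8.2]{Sc}}]\label{th:mink}
A finite Borel measure $\mu$ on $\Sp$, not concentrated on a great circle, is the surface area measure of a convex body if and only if $\int n\,d\mu=0$. The body is unique up to translations.
\end{theorem}

\begin{theorem}[Alexandrov, Pogorelov; see \cite{Fig}]\label{th:reg}
A convex function on a disk in $\R^2$ whose Monge--Amp\`ere measure has a smooth positive density is smooth.
\end{theorem}

\begin{theorem}[Unique continuation; \cite{Ar}, {\cite[Theorem 17.2.6]{Ho}}]\label{th:uc}
Let $(q^{ik})$ be a smooth positive definite matrix function on a domain $U\subset\R^2$. Suppose $w\in\Ccal^{1,1}(U)$ satisfies $|q^{ik}w_{ik}|\le\mathrm{const}\,(|w|+|\nabla w|)$ almost everywhere. If $w$ vanishes on a nonempty open set, then $w\equiv0$.
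\end{theorem}

We also need an elementary gluing lemma.

\begin{lemma}\label{le:glue}
Let $f\colon\R^3\to\R$ be continuous and positively $1$-homogeneous. Suppose that $f$ is locally convex on the cones over $\Omega$ and over each $B_j$. Suppose also that, near each point of each $\partial B_j$, it is the sum of a convex function and a $\Ccal^1$ function. Then $f$ is a support function.
\end{lemma}

\begin{proof}
A line avoiding the origin meets the cones over the circles $\partial B_j$ in finitely many points. Along this line $f$ is convex between those points, and its slope does not drop at them. So $f$ is convex on all such lines, and by continuity on $\R^3$.
\end{proof}

\section{Existence}\label{sec:ex}

\subsection{Sufficiency of \eqref{star}}\label{ss:suff}
Let $a_j\ge0$ be balanced. Theorem \ref{th:mink} gives a convex body $L$ with $\mu_L=\mu$. Its face $O_j=L(p_j)$ has area $a_j$.

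We first check that $h_L$ is smooth on $\Omega$. Rotate a given point of $\Omega$ to $(0,0,1)$, and set $u(y)=h_L(y,1)$ for small $y\in\R^2$. The subdifferential $\partial u(y)$ is the vertical projection of the face of $L$ with normal direction $(y,1)$. So the Monge--Amp\`ere measure of $u$ is $n_3\,d\mu_L=(1+|y|^2)^{-2}dy$, and Theorem \ref{th:reg} applies. It follows that $\det A_{h_L}=1$ and $A_{h_L}>0$ on $\Omega$.

Let $M=\partial(L+\Ball)$. Each $x\in M$ is uniquely of the form $y+n$ with $n\in\Sp$ and $y\in L(n)$. Here $y$ is the point of $L$ nearest to $x$, and $n=N(x)$ is the outer normal of $M$. The nearest point map is Lipschitz. Hence so is $N$, and $M$ is a $\Ccal^{1,1}$ surface.

Now assume \eqref{star}. Define $\Bcal$ by $d_j=h_L(p_j)+c_j$, and put $\Sigma=M\cap\Bcal$. For $x=y+n\in M$,
\[
\langle x,p_j\rangle-d_j=\big(\langle y,p_j\rangle-h_L(p_j)\big)+\big(\langle n,p_j\rangle-c_j\big).
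\]
The first bracket is never positive. By \eqref{star}, it vanishes whenever the second is nonnegative. So the left-hand side is positive, zero or negative exactly when the second bracket is. Consequently
\[
\Sigma=N^{-1}(\overline\Omega),\qquad \gamma_j:=M\cap\Pi_j=N^{-1}(\partial B_j).
\]

Along $\gamma_j$ we have $\langle N,p_j\rangle=c_j$, so $M$ crosses $\Pi_j$ transversally with contact angle $\theta_j$. Thus $\gamma_j$ is the Jordan curve bounding the convex disk $\overline D_j=(L+\Ball)\cap\Pi_j$. Since $\partial B_j$ misses the other disks $\overline B_k$, the curve $\gamma_j$ satisfies the other inequalities defining $\Bcal$ strictly, and so does $\overline D_j$. This proves (i), (ii) and (iii).

The surface $\Sigma^\circ$ is parametrized by $X_{h_L+1}$ on $\Omega$. By \eqref{eq:bonnet} it is positively curved, with $H=\frac12$. Moreover $\Sigma\cup\bigcup_jD_j$ bounds the convex body $(L+\Ball)\cap\Bcal$. This gives (iv).

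Finally, the convex set $O_j+C_j$ lies in $\overline D_j$, and it contains $\gamma_j$ by \eqref{star}. Hence $\overline D_j=O_j+C_j$, and \eqref{eq:steiner} gives (v).\qed

\subsection{Proof of Theorem \ref{th:local}}
We construct bodies satisfying \eqref{star} by perturbing $h=1$ on $\overline\Omega$. The contact condition becomes a linear Robin condition, as in the capillary Minkowski problem of Mei, Wang and Weng \cite{MWW}.

Let $\mathcal H$ be the Banach space of those $h\in\Ccal^{2,1/2}(\overline\Omega)$ for which $\langle X_h,p_j\rangle$ is a constant $t_j=t_j(h)$ on each $\partial B_j$. Parametrize $\partial B_j$ by $n=c_jp_j+r_je(\phi)$, where $e$ runs over the unit circle of $p_j^\perp$ and $e'=p_j\times e$. Put $g_j=\langle X_h,e\rangle$. The derivative $\partial_\phi X_h=r_jA_he'$ is orthogonal to $n$ and to $p_j$, hence parallel to $e'$. Therefore, on $\partial B_j$,
\begin{equation}\label{eq:bdry}
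X_h=t_jp_j+g_je+g_j'e',\qquad \partial_\phi X_h=(g_j+g_j'')e'=r_jA_he' .
\end{equation}
Define the quadratic map
\[
\Phi\colon\mathcal H\to\mathcal Z:=\Ccal^{0,1/2}(\overline\Omega)\times\R^m,\qquad
\Phi(h)=\Big(\det A_h,\ \Big(\tfrac12\int_0^{2\pi}(g_j^2-g_j'^2)\,d\phi\Big)_j\Big).
\]
For $h=1$ we have $g_j=r_j$, so $\Phi(1)=(1,(\pi r_j^2)_j)$.

\begin{claim}\label{cl:ext}
If $h\in\mathcal H$ and $A_h>0$ on $\overline\Omega$, then $h$ extends to the support function of a convex body $L$ satisfying \eqref{star}. If $\Phi(h)=(f,b)$, then $\mu_L=f\sigma|_\Omega+\sum_jb_j\delta_{p_j}$.
\end{claim}

\begin{proof}
By \eqref{eq:bdry}, $g_j+g_j''>0$, and the curve $X_h(\partial B_j)$ bounds a convex disk $O_j$ of area $b_j$ in a plane orthogonal to $p_j$. At $n\in\partial B_j$, the function $h_{O_j}$ has gradient $X_h(n)$ and value $\langle X_h(n),n\rangle=h(n)$. So extending $h$ by $h_{O_j}$ on $B_j$ gives a function that is $\Ccal^1$ across $\partial B_j$. By Lemma \ref{le:glue} it is a support function $h_L$. For $n\in\overline B_j$ its subdifferential is $L(n)=O_j(n)\subset O_j=L(p_j)$. This is \eqref{star}, and \eqref{eq:muL} gives $\mu_L$.
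\end{proof}

By Claim \ref{cl:ext} and Theorem \ref{th:mink}, $\Phi$ maps a neighborhood of $1$ into
\[
\mathcal Y=\Big\{(f,b)\in\mathcal Z:\int_\Omega fn\,d\sigma+\sum_jb_jp_j=0\Big\},
\]
a closed subspace of codimension $3$.

\begin{claim}\label{cl:onto}
The differential $d\Phi_1$ has finite-dimensional kernel and range $\mathcal Y$.
\end{claim}

\begin{proof}
Write $g_j$ and $t_j$ for the boundary data of $v\in\mathcal H$. Then
\[
d\Phi_1(v)=\Big(\tr A_v,\ \Big(r_j\int_0^{2\pi}g_j\,d\phi\Big)_j\Big),\qquad \tr A_v=\Delta v+2v .
\]
On $\partial B_j$ we have $\langle X_v,p_j\rangle=r_j\partial_\nu v+c_jv$, where $\nu$ is the outer conormal of $\Omega$. Both coefficients are positive. So the Robin problem $\Delta v=f$, $r_j\partial_\nu v+c_jv=t_j$ has a unique solution in $\Ccal^{2,1/2}(\overline\Omega)$ for each $(f,t)\in\mathcal Z$ (apply \cite[Theorem 6.31]{GT} after stereographic projection from $p_1$). That is, $v\mapsto(\Delta v,(t_j)_j)$ is an isomorphism $\mathcal H\to\mathcal Z$. The operator $d\Phi_1$ differs from it by a compact operator, so it is Fredholm of index $0$. Its range lies in $\mathcal Y$. It therefore suffices to show that its kernel has dimension at most $3$.

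We use the classical integral formula from the theory of infinitesimal rigidity of ovaloids, keeping the boundary terms. The $1$-form $\omega=\det(n,X_v,dX_v)$ satisfies
\[
d\omega=(2\det A_v-v\tr A_v)\,d\sigma .
\]
By \eqref{eq:bdry}, it equals $(c_jg_j-r_jt_j)(g_j+g_j'')\,d\phi$ on $\partial B_j$. Increasing $\phi$ is opposite to the boundary orientation of $\Omega$. Now let $d\Phi_1(v)=0$, so that $\tr A_v=0$ and $\int g_j\,d\phi=0$. Stokes' formula, which extends to $\Ccal^2$ functions $v$ by approximation, gives
\[
-\int_\Omega|A_v|^2d\sigma=2\int_\Omega\det A_v\,d\sigma=\sum_jc_j\int_0^{2\pi}(g_j'^2-g_j^2)\,d\phi .
\]
The last sum is nonnegative by Wirtinger's inequality. Hence $A_v=0$, the map $X_v$ is constant, and $v=\langle X_v,n\rangle$ is a linear function.
\end{proof}

By the implicit function theorem, the image under $\Phi$ of any neighborhood of $1$ contains a neighborhood of $\Phi(1)$ in $\mathcal Y$. The pair $(1,a)$ lies in $\mathcal Y$ exactly when $a$ is balanced. So for balanced $a$ close to $(\pi r_j^2)_j$ there is $h\in\mathcal H$ with $A_h>0$ on $\overline\Omega$ and $\Phi(h)=(1,a)$. Claim \ref{cl:ext} gives a body with measure \eqref{eq:mu} that satisfies \eqref{star}, and \S\ref{ss:suff} gives the drop.\qed

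\section{Uniqueness and the balancing condition}\label{sec:un}

Let $(\Bcal,\Sigma)$ be a drop with weights $a_j$. Let $K$ be the convex body in (iv), so that $K(p_j)=\overline D_j$, and let $N$ be the outer normal of $\Sigma$. The principal curvatures of $\Sigma^\circ$ are positive with sum $1$, so they lie in $(0,1)$.

\begin{claim}\label{cl:gauss}
$K(n)\subset\overline D_j$ for $n\in\overline B_j$, and $N\colon\Sigma^\circ\to\Omega$ is a diffeomorphism.
\end{claim}

\begin{proof}
At $x\in\gamma_j$, property (iii) gives $N(x)=c_jp_j+r_je$, where $e$ is the outer unit normal of the $\Ccal^1$ convex curve $\gamma_j$ in $\Pi_j$. Near $x$ the surface $\partial K$ consists of two $\Ccal^1$ pieces, with normals $p_j$ and $N(x)$ at $x$. So the outer normals of $K$ at $x$ form the arc from $p_j$ to $N(x)$. Hence the outer normals at points of $\overline D_j$ fill exactly $\overline B_j$.

At a point of $\Sigma^\circ$ the curvature is positive. So $N$ is a local diffeomorphism there, and the tangent plane meets $K$ at that point only. Since every unit vector is an outer normal somewhere, both statements follow.
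\end{proof}

The curvature bound in the next proof is the one used in \cite[Sec.~4]{AS2}.

\begin{claim}\label{cl:summand}
$\overline D_j=O_j+C_j$ for a compact convex set $O_j$ in a plane orthogonal to $p_j$.
\end{claim}

\begin{proof}
As $s\downarrow0$, the sections $K\cap(\Pi_j-sp_j)$ converge to $\overline D_j$. For small $s$ their boundary curves lie in $\Sigma^\circ$ near $\gamma_j$, where $0<\langle N,p_j\rangle<c_j$ by Claim \ref{cl:gauss}. By Meusnier's theorem, the curvature of such a curve is a normal curvature of $\Sigma$ divided by $(1-\langle N,p_j\rangle^2)^{1/2}$. It therefore lies in $(0,1/r_j)$. So the planar support function $g_s$ of the section satisfies $g_s+g_s''>r_j$. Thus $g_s-r_j$ is a support function, and so is its limit as $s\downarrow0$.
\end{proof}

Let $C=\Ball\cap\bigcap_j\{\langle x,p_j\rangle\le c_j\}$ be the truncated unit ball. We have $h_C=1$ on $\Omega$, and $C(n)\subset C_j$ for $n\in\overline B_j$. Moreover $C(n)$ is a single point unless $n$ is one of the $p_j$, so $h_C$ is $\Ccal^1$ near each $\partial B_j$.

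\begin{claim}\label{cl:sum}
$K=L+C$, where $L$ is a convex body satisfying \eqref{star} and $\mu_L=\sigma|_\Omega+\sum_ja_j\delta_{p_j}$.
\end{claim}

\begin{proof}
Let $f=h_K-h_C$. On $\Omega$ we have $X_{f+1}=N^{-1}$ by Claim \ref{cl:gauss}, so $A_f>0$ and $\det A_f=1$ by \eqref{eq:bonnet}. On $B_j$ we have $f=h_{\overline D_j}-h_{C_j}=h_{O_j}$ by Claims \ref{cl:gauss} and \ref{cl:summand}. Near $\partial B_j$, the function $h_K$ is convex and $h_C$ is $\Ccal^1$. Lemma \ref{le:glue} gives $f=h_L$, so $K=L+C$ and $L(p_j)=O_j$. The set $L$ has interior points because $A_f>0$ on $\Omega$.

For $n\in\overline B_j$ we have $L(n)+C(n)=K(n)\subset\Pi_j$ and $C(n)\subset C_j$. So $\langle\cdot,p_j\rangle$ equals $d_j-c_j=h_L(p_j)$ on $L(n)$, which is \eqref{star}. Finally $\Area(O_j)=a_j$ by \eqref{eq:steiner}, and \eqref{eq:muL} gives $\mu_L$.
\end{proof}

Claim \ref{cl:sum} shows that $a_j\ge0$ and that \eqref{star} is necessary. By Theorem \ref{th:mink}, the weights are balanced and determine $L$ up to translations. They therefore determine $K=L+C$, the numbers $d_j=h_K(p_j)$, and $\Sigma$. In particular, every drop is the one constructed in \S\ref{ss:suff}.

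It remains to treat vanishing weights. As in \cite{AS2}, we compare $\Sigma$ with an unduloid; see also \cite{GHM} for the related rigidity of isolated singularities.

\begin{claim}
If some $a_j$ is zero, then $\Sigma$ is contained in an unduloid.
\end{claim}

\begin{proof}
The set $O_j$ is a point or a segment. In both cases $\gamma_j$ contains an arc $\Gamma$ of a circle of radius $r_j$. Along $\Gamma$ we have $N=c_jp_j+r_je$, with $e$ the radial unit vector. Let $\mathcal U$ be the Delaunay surface with $H=\frac12$ that contains this circle and has this normal along it. If $\rho$ is the distance to its axis, its first integral $\rho\langle N,e\rangle-\frac12\rho^2$ equals $\frac12r_j^2$. This lies strictly between the values $0$ of the sphere and $\frac12$ of the cylinder, so $\mathcal U$ is an unduloid.

Near an interior point of $\Gamma$, write $\Sigma$ and $\mathcal U$ as graphs of functions $u$ and $u_0$ over $\Pi_j$, with $u$ defined outside $D_j$. The two functions agree to first order on $\Gamma$. The Hessian of $u$ is bounded, because the principal curvatures are. So $w=u-u_0$, extended by zero into $D_j$, is $\Ccal^{1,1}$. Both functions solve the mean curvature equation $q^{ik}(\nabla u)u_{ik}=-1$. Hence, outside $\overline D_j$,
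\[
|q^{ik}(\nabla u_0)w_{ik}|=\big|\big(q^{ik}(\nabla u_0)-q^{ik}(\nabla u)\big)u_{ik}\big|\le\mathrm{const}\,|\nabla w|,
\]
and the resulting inequality for $w$ is trivial inside $D_j$. Theorem \ref{th:uc} gives $w=0$. Since $\Sigma^\circ$ is connected and both surfaces are analytic, $\Sigma\subset\mathcal U$.
\end{proof}

Theorem \ref{th:main} is now proved.

\section{Proof of Theorem \ref{th:no}}\label{sec:no}

Let $p_2=-p_1$ and $m\ge3$. Given a drop, let $L$ be the body of Claim \ref{cl:sum}, with faces $O_j=L(p_j)$. Let $w=h_L(p_1)+h_L(-p_1)$ be its width in the direction $p_1$. We show that a large weight $a_1$ makes $L$ thin, while \eqref{star} for $j=3$ prevents this.

\begin{claim}\label{cl:thin}
$w\sqrt{a_1}\le2\pi+\sum_{j\ge3}a_j$.
\end{claim}

\begin{proof}
The face $O_1$ has area $a_1$, so it contains a segment of length $\sqrt{a_1}$. Let $b$ be a unit vector orthogonal to this segment and to $p_1$. The projection of $L$ to $b^\perp$ contains a triangle with base $\sqrt{a_1}$ and height $w$. By Cauchy's formula, the area of this projection is $\frac12\int|\langle n,b\rangle|\,d\mu_L$. The atoms at $\pm p_1$ contribute nothing to the integral, and $\int_{\Sp}|\langle n,b\rangle|\,d\sigma=2\pi$.
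\end{proof}

Let $t$ be a unit vector orthogonal to $p_1$ and $p_3$. Then $(p_3,t,p_1)$ is a basis of $\R^3$. Consider the open wedge
\[
W=\{\lambda p_3+st+\zeta p_1:\ 0<s<\lambda r_3/c_3,\ \zeta\in\R\}.
\]
The lune $W\cap\Sp$ is connected and meets both $B_1$ and $B_3$. Since the closed disks are disjoint, it contains a point $q\in\Omega$. Choose $\delta\in(0,1)$ such that
\[
q+2\delta\Ball\subset W,\qquad E:=\Sp\cap(q+\delta\Ball)\subset\Omega,
\]
and let $Z$ be an upper bound for the coordinate $|\zeta|$ on $q+2\delta\Ball$. These choices depend only on the disks $B_j$.

\begin{claim}\label{cl:thick}
$w\ge\delta^2/(2Z)$.
\end{claim}

\begin{proof}
Place the origin at a point of $O_3$ where $\langle\cdot,t\rangle$ is largest. Then $h_L\ge0$ and $h_L(\pm p_1)\le w$. If $0<s<\lambda r_3/c_3$, the direction of $\lambda p_3+st$ lies in $B_3$. By \eqref{star}, the maximum of $\langle\cdot,\lambda p_3+st\rangle$ on $L$ is attained on $O_3$, so it equals $0$. By subadditivity, $h_L\le|\zeta|w$ on $W$. Hence $h_L\le Zw$ on $q+2\delta\Ball$.

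Now let $n\in E$ and $x\in L(n)$, $x\neq0$. Since $\langle x,n\rangle=h_L(n)\ge0$,
\[
\delta|x|\le\Big\langle x,\,n+\delta\frac{x}{|x|}\Big\rangle\le h_L\Big(n+\delta\frac{x}{|x|}\Big)\le Zw .
\]
So all the faces $L(n)$ with $n\in E$ lie in the ball of radius $Zw/\delta$ about the origin. The part of a convex surface inside a ball has area at most that of the bounding sphere. Therefore
\[
\pi\delta^2=\sigma(E)=\mu_L(E)\le4\pi(Zw/\delta)^2.\qedhere
\]
\end{proof}

The two claims prove Theorem \ref{th:no}, with $\Lambda=2Z/\delta^2$.\qed

\medskip
For the data \eqref{eq:example} take $t=(0,1,0)$. Then $W$ consists of the points with longitude between $0^\circ$ and $30^\circ$, and $\Omega$ contains all latitudes strictly between $30^\circ$ and $60^\circ$. Let $q$ have longitude $15^\circ$ and latitude $45^\circ$. Its distance to $\partial W$ is $\cos45^\circ\sin15^\circ>0.18$. So we may take $\delta=0.09$ and $Z=1$, since $E$ then has angular radius less than $6^\circ$. This gives $\Lambda<247$. A drop with $a_3=\frac\pi4$ must therefore satisfy
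\[
\sqrt{a_1}<247\cdot\tfrac{9\pi}4<1750,
\]
whereas $\sqrt{10^7}>3000$. Hence no drop has the data \eqref{eq:example}.

The same constants work for a compact container. Take the six normals of a box, with all angles equal to $\frac{5\pi}6$ and $a_3=\dots=a_6=\frac\pi4$. Then $\sqrt{a_1}<247\cdot3\pi<2330$, so $a_1=a_2=10^7$ is again impossible.

\section{Final comments}\label{sec:com}

We refer here to the arXiv text of \cite{AS2}. In its Section 3, the approximating convex surfaces contain annuli whose normals fill most of $B_j$ and whose areas tend to zero. From this it is inferred, in the display preceding Claim 3.2 there, that the curved part of the limit surface is bounded by the boundaries of the flat faces. Later the boundary of $\Sigma$ is identified with planar curves parallel to these.

Vanishing area does not justify these steps, because the annuli may collapse onto a set of zero area that reaches outside the faces. They amount to assuming \eqref{star}, which fails for the data \eqref{eq:example}. When $\theta_j=\pi$ the disk $\overline B_j$ is a single point and \eqref{star} is automatic, so this objection does not apply to \cite{AS1}.

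Two questions remain. We do not know an explicit description, in terms of $p_j$, $\theta_j$ and $a_j$ alone, of the data for which \eqref{star} holds. Nor do we know whether the remaining balanced weights are realized by capillary surfaces that are not convex.

\end{document}
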